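# The memory needed for multi-pass selection in random-order streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose n items arrive in uniformly random order and can be read p times in that same order. For every fixed p, we show that finding the median with constant success probability requires exactly Θ(n^{1/(2^{p+1}−2)}) storage cells in the comparison model of Munro and Paterson. The same exponent holds for unrestricted algorithms. More generally, we determine the trade-off between memory, passes, target rank and rank error, up to polylogarithmic factors.

## 1. Introduction

A stream consists of n distinct items in uniformly random order. An algorithm knows n, a rank k ≤ ⌈n/2⌉ and an integer 0 ≤ Δ < n. It makes p passes, all in the same order, and must output a stream item whose rank is within Δ of k. Larger k follow by symmetry. A *word* holds one item or O(log n) bits.

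### Previous results

- Munro and Paterson [MP] found the exact median with O(n^{1/(2p)}) storage. They gave a matching lower bound only for p = 1.
- Munro and Raman [MR] showed that O(log log_s n) passes suffice with s words. Guha and McGregor [GM] gave an algorithm with O(log log n) passes and polylogarithmic memory.
- Chakrabarti, Jayram and Pătraşcu [CJP] and Chakrabarti, Cormode and McGregor [CCM] proved memory lower bounds of the form n^{2^{−O(p)}}. These determine the number of passes up to a constant factor, but not the memory exponent for a given p.
- For one pass, error Δ in the median requires √(n/Δ³) bits, up to logarithmic factors [GM]. McGregor and Valiant [MV] achieved error n^{1/3+o(1)} with O(1) words. Qiao and Zhang [QZ] found rank k exactly with O(√k) words.
- Beame, Liew and Pătraşcu [BLP] proved a lower bound with exponent 1/(2^{t+1}−2) for a two-party median problem with t messages. Simulating p passes takes 2p−1 messages, so this corresponds to the exponent 1/(4^p−2).

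To my knowledge, the optimal exponent was not known for any p ≥ 2.

### New results

Put

$$\alpha=\frac1{2^{p+1}-2},\qquad \Phi=\frac1{\Delta+1}\left(\frac{k}{\Delta+1}\right)^{\alpha}.$$

**Theorem 1.** Fix p and δ > 0. A deterministic p-pass comparison algorithm finds the item of rank k with probability at least 1−δ, using O_{p,δ}(k^α + log⁵ n) words.

**Theorem 2.** For all p, k and Δ, a deterministic p-pass comparison algorithm achieves error at most Δ with probability at least 1−1/n, using O((1+Φ) log¹³ n) words. The implied constant is absolute.

**Theorem 3.** Suppose a randomized p-pass algorithm with memory S ≥ 1 achieves error at most Δ with probability at least γ > 0, for every input set. Then S ≥ c_γ p^{−7/2} Φ, where c_γ > 0, in each of the following models.

1. *Comparison model.* There are S cells holding items. Items can be examined only by comparing stored items, and the output is a stored item. All other memory is free.
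2. *Bit model.* Items are integers in [1,n³]. The state has S bits and determines the output. Transitions are arbitrary and may depend on the time. A read-only random string is free.

Thus the exact median needs Θ(n^{1/6}) cells in two passes and Θ(n^{1/14}) in three. The bounds in [MP] were O(n^{1/4}) and O(n^{1/6}).

The theorems also determine the number of passes up to an *additive* constant. With s words, where log¹⁴ n ≤ s ≤ n, it is log₂(log n/log s) + O(1). Indeed, for large n, Theorem 2 fits in s words once n^α ≤ s^{1/15}, while Theorem 3 forces n^α ≤ s² whenever p ≤ log n.

### Method

Our acceptance rule resembles the selection rules of Krieger, Pollak and Samuel-Cahn [KPS]. They accept an item on arrival according to its rank among its predecessors. Their standard of acceptance never loosens, so the retained set contains every item that meets the current standard [KPS, Theorem 2.1].

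We use a two-sided rule of this kind, related also to the window in [MP]. The new ingredient is that **each pass learns the relative-rank thresholds for the next pass**.

Informally, suppose we can forecast the target's rank in each prefix to within ε. We then accept about ε items. A sample of σ of them leaves gaps of about ε/σ items, and interpolating within these gaps gives forecasts with error √(ε/σ). We start from ε = √k and need ε ≤ σ after p−1 passes. This gives σ = k^α.

Transferring rank estimates from old samples to new ones follows the spirit of [MV]. The lower bound uses round elimination, as in [CJP, BLP], with p+1 players, as in [CCM]. An exactly self-similar Poisson instance avoids any loss in the exponent.

## 2. One pass with a forecast

In Sections 2–4, let ℓ = log₂ n and assume n is sufficiently large; otherwise store the input. In the analysis, identify items with their ranks 1,…,n. An algorithm aborts if it exceeds its memory budget.

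### Regular orders

For an interval I of positions and an interval J of ranks, let N(I,J) count the items of J at positions in I. Its mean is μ = |I||J|/n. Call the order *regular* if, for all I and J,

$$|N(I,J)-\mu|\le C(\sqrt{\mu\ell}+\ell).\tag{1}$$

Bernstein's inequality holds for sampling without replacement, by Hoeffding's comparison theorem [H]. A union bound therefore gives regularity with probability at least 1−1/n, for a suitable absolute C. Note that (1) implies N(I,J) = O(μ+ℓ) and μ = O(N(I,J)+ℓ).

All our good events concern fixed positions and fixed ranks. We never assume independence between passes.

### Segments

Let D be a power of two with 2 ≤ D ≤ n/8. Let n₀ < … < n_L list the following checkpoints:

- ⌊n/2^a⌋, for a ≥ 1 with n/2^a ≥ 8;
- n − ⌊n/2^b⌋, for 2 ≤ b ≤ log₂ D;
- n.

Put n₋₁ = 0. Segment j is I_j = (n_{j−1}, n_j]. Define

$$\rho_j=|I_j|/n,\qquad r_j=n_j/n,\qquad \theta_j=\rho_j/r_j.$$

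Call j *early* if r_j ≤ 1/2 and *late* otherwise. The following facts are immediate.

- L = O(ℓ), n₀ < 16, and consecutive values of ρ_j, r_j and θ_j differ by bounded factors.
- Always θ_j ≥ max(ρ_j, 1/(2D)).
- For early j, θ_j ≥ 1/2. For late j, 1−r_j ≤ Σ_{h>j} θ_h = O(θ_j).

Let F_j(x) count the items at most x in I_j, and put P_j(x) = Σ_{h≤j} F_h(x). Thus P_L(x) = x. A *forecast with errors ε_j* is a list of numbers f_j satisfying

$$|f_j-P_j(k)|\le\varepsilon_j\qquad(0\le j<L).$$

### The pass

The pass receives a forecast, its error bounds, and parameters G₀,…,G_L with

$$G_j\le G_{j+1}\le2G_j,\qquad g_j:=\theta_jG_j\ge1.$$

Put d_j = g_j²/ρ_j. Consecutive d_j differ by bounded factors. Let B_j be the first ⌈n/d_j⌉ positions of I_j; these fit because g_j ≥ 1.

During segment j, an item is *accepted* if it lies in an open window W_j. Initially W₀ = (0,n+1), where the endpoints represent ±∞. An accepted item whose position is in B_j is stored as a *marker*.

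Let M_j consist of 0 and all markers created before segment j. During segment j, count F_j(x) for each x in M_j. At the end of the segment, do two things.

**Estimate relative ranks.** Put P̂_j(0) = 0. For j ≥ 1 and x in M_{j−1}, put

$$\hat P_j(x)=\hat P_{j-1}(x)+F_j(x).$$

For x in M_j∖M_{j−1}, let y be its predecessor in M_{j−1}, and put

$$\hat P_j(x)=\hat P_j(y)+\frac{F_j(x)-F_j(y)}{\theta_j}.$$

**Tighten the window**, if j < L. Put h_j = ε_j + ℓ³G_j. Obtain W_{j+1} from W_j by deleting

- everything at or below a marker x in M_j with P̂_j(x) < f_j − h_j;
- everything at or above a marker x in M_j with P̂_j(x) > f_j + h_j.

A marker created in segment j needs O(L−j+1) words, including all its counts. Estimates may be rounded to integers, since the bounds below absorb the rounding errors.

At the end of the pass, let y_j in M_j minimize |P̂_L(y_j)−k|. For the analysis, let u_j be the largest element of M_j that is at most k.

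**Lemma 4.** Suppose the order is regular and the forecast is valid.

(a) For x in M_j, we have |P̂_j(x) − P_j(x)| ≤ ℓ³G_j.

(b) Every window contains k. Segment j+1 accepts O(θ_jε_j + ℓ³g_j²) items and creates O(θ_jε_j/g_j² + ℓ³) markers.

(c) We have k−u_j = O(ℓd_j) and |y_j−k| ≤ k−u_j+2ℓ³G_L. If j ≥ 1 and B_{j−1} contains an item x ≤ k, then u_j ≥ x.

(d) If all accepted items are stored, the pass can output k exactly.

*Proof.* First observe:

$$\text{a subinterval of }W_j\text{ disjoint from }M_j\text{ contains }O(\ell d_j)\text{ ranks}.\tag{2}$$

For j = 0 this holds because d₀ ≥ n/16. For j ≥ 1, we have W_j ⊆ W_{j−1}, so any item from B_{j−1} in the subinterval would have become a marker. There is therefore no such item, and (1) gives (2).

(a) The error of an old marker does not change. A new marker x inherits the error of its predecessor y, plus

$$N(I_j,(y,x])/\theta_j-N([1,n_j],(y,x]).$$

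When we apply (1) to these two counts, the main terms cancel. By (2) at index j−1, x−y = O(ℓd_j). The additional error is thus

$$O\left(\frac{\ell\sqrt{\rho_jd_j}+\ell}{\theta_j}+\ell\sqrt{r_jd_j}+\ell\right)=O(\ell G_j).$$

There are O(ℓ) segments and G_j is nondecreasing. The total error is O(ℓ²G_j), which is at most ℓ³G_j.

(b) By (a), P̂_j(x) < f_j−h_j implies P_j(x) < P_j(k), and hence x < k. The upper side is symmetric. So k is never deleted.

A marker x in M_j ∩ W_{j+1} satisfies |P_j(x)−P_j(k)| ≤ 2h_j. By (1), |x−k| = O(h_j/r_j). Together with (2), this gives |W_{j+1}| = O(h_j/r_j+ℓd_j), and so

$$\rho_j|W_{j+1}|=O(\theta_j\varepsilon_j+\ell^3g_j^2).$$

Apply (1) to I_{j+1} and to B_{j+1} to get the two counts.

(c) The first bound follows from (2), and the second from (a) at index L. For the last claim, either x became a marker, or x is at most the left endpoint of W_{j−1}. That endpoint belongs to M_j and is below k.

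(d) Count the items rejected below the window, and call this number c. They are all smaller than k, and all other rejected items are larger than k. Hence k is the (k−c)-th smallest accepted item. ∎

## 3. Proof of Theorem 2

Assume the order is regular. If Δ ≥ 2ℓ⁴, let D be the largest power of two not exceeding Δ/ℓ⁴. Otherwise let D = 2. Put

$$\sigma=\max\{1,(k/D)^\alpha/D\},\qquad Q_i=\min\{n,(2D\sigma)^{2^{p-i}}/\sigma\}\quad(0\le i\le p).$$

Since Δ+1 = O(ℓ⁴D) and α ≤ 1/2, we have σ = O(ℓ⁶(1+Φ)). Also,

$$Q_0\ge\sqrt{kD},\qquad Q_i\ge Q_p=2D,\qquad Q_{i-1}\le\sigma Q_i^2.$$

We show by induction that after i passes we have a forecast with errors ℓ⁵θ_jQ_i.

**Start.** Take f_j = r_jk. Apply (1) to the prefix for early j and to the suffix for late j. The error is O(√(ℓθ_jk)+ℓ). This is at most ℓ⁵θ_jQ₀, because θ_j ≥ 1/(2D).

**Pass i.** Take G_j = Q_i for all j. By Lemma 4(b), each segment creates O(ℓ⁵σ) markers. The pass therefore uses O(ℓ⁷σ) words. At its end, put

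$$\varphi_j=F_j(y_j)+\rho_j\bigl(k-\hat P_L(y_j)\bigr).$$

Lemma 4(c) gives ρ_j|y_j−k| = O(ℓ³g_j²). By (1) and Lemma 4(a),

$$|\varphi_j-F_j(k)|\le O(\ell^2g_j)+\rho_j\ell^3Q_i=O(\ell^3\theta_jQ_i).$$

The new forecast is f_j = Σ_{h≤j} φ_h for early j, and f_j = k − Σ_{h>j} φ_h for late j. Its error is O(ℓ⁴θ_jQ_i), which completes the induction.

**Output.** If Δ ≥ 2ℓ⁴, output y_L from pass p. If y_L = 0, output the stream's minimum instead. Here d_L = ρ_LQ_p² = O(D), so Lemma 4(c) bounds the error by O(ℓ³D) ≤ Δ.

If Δ < 2ℓ⁴, store every accepted item in pass p. Since Q_p = 4, there are O(ℓ⁶σ) of them, and Lemma 4(d) gives the exact answer.

In both cases the memory is O(ℓ⁷σ) = O(ℓ¹³(1+Φ)). ∎

## 4. Proof of Theorem 1

We now remove the multiplicative logarithms. Constants in this section may depend on p and δ.

Take D = 2 and write m = L−j. Then 1/2 ≤ θ_j ≤ 1 and ρ_j ≤ r_j ≤ 2^{−m}. For 0 ≤ i < p, put

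$$\sigma=k^\alpha+\ell^4,\qquad A_i=\sigma^{2^{p-i}-1},\qquad\beta_i=4^{-i-1}.$$

Thus A₀ ≥ √k, A_{i−1} = σA_i² and A_{p−1} = σ. We show that after i < p passes we have a forecast with errors

$$\varepsilon_j=C_iA_i2^{-\beta_im}+\ell^3,\tag{3}$$

for suitable constants C_i. Let K ≥ 32 be a large constant, and assume the order is regular.

**Start.** Take f_j = r_jk. The variance of P_j(k) is at most r_jk. By Chebyshev's inequality, except with probability O(K⁻²), all the errors are at most K(m+1)√(r_jk). This gives (3) for i = 0.

**Pass i, for 1 ≤ i < p.** Take

$$G_j=2+A_i2^{-\beta_{i-1}m/3}.$$

By Lemma 4(b), the number of words used is

$$\sum_{m\le L}O\bigl((m+1)(\sigma2^{-\beta_{i-1}m/3}+\ell^3)\bigr)=O(\sigma+\ell^5).\tag{4}$$

Put R_j = K(m+1)d_j and

$$e_h(x)=F_h(x)-F_h(k)-\rho_h(x-k).$$

We require two further events for each j.

1. Either k ≤ R_j/2, or B_{j−1} contains an item of [k−R_j/2, k].
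2. For h in {j,L} and all x in {0,…,n} with |x−k| ≤ R_j, we have |e_h(x)| ≤ K(m+1)√(ρ_hR_j).

The first is automatic for j = 0. Otherwise it fails with probability at most exp(−R_j/(2d_{j−1})) = exp(−Ω(K(m+1))).

For the second, reveal one rank at a time, moving away from k, whether that item lies in I_h. Let T_v be the centered sum of the first v indicators. Then T_v/(n−v) is a martingale and E T_v² ≤ ρ_hv. Doob's inequality gives

$$\Pr\Bigl(\max_{v\le R}|T_v|>z\Bigr)\le4\rho_hR/z^2\qquad(R\le n/2).$$

A longer range splits into at most three such ranges. So the second event fails with probability O(K⁻²(m+1)⁻²).

These bounds are summable in m, and their implied constants are absolute. Choose K so that the total failure probability, over all passes and including the start and regularity, is at most δ.

Now d_j ≥ A_i²/4 and A_i ≥ ℓ⁴, so 2ℓ³G_L ≤ R_j/2. The first event and Lemma 4(c) therefore give |y_j−k| ≤ R_j. Compute the new forecast as follows:

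$$z_j=F_j(y_j)-\frac{\rho_j}{\rho_L}F_L(y_j),\qquad f_j=\sum_{h\le j}z_h+r_j\Bigl(k-\sum_{h\le L}z_h\Bigr).$$

Let z_j* be the value of z_j with y_j replaced by k. Substituting z* for z in the second formula gives exactly P_j(k). By the second event,

$$|z_j-z_j^*|=\Bigl|e_j(y_j)-\frac{\rho_j}{\rho_L}e_L(y_j)\Bigr|=O\bigl((m+1)^{3/2}G_j\bigr).$$

Consequently,

$$|f_j-P_j(k)|\le\sum_{h\le j}|z_h-z_h^*|+r_j\sum_{h\le L}|z_h-z_h^*|=O\bigl(A_i2^{-\beta_{i-1}m/4}+\ell^{5/2}\bigr).$$

This proves (3).

**Pass p.** Take G_j = 2 and store all accepted items. By (3) and Lemma 4(b), there are O(σ+ℓ⁴) of them. The markers take O(σ+ℓ⁵) words, as in (4). Lemma 4(d) gives the answer. ∎

## 5. Proof of Theorem 3

Apart from the parameters of Theorem 3, notation in this section is new.

### 5.1 A self-similar instance

Put

$$D=\Delta+1,\quad K=\lceil14/\gamma\rceil,\quad \tau=\frac1{pK^2D},\quad \sigma=\left\lfloor\frac{\Phi}{2K^2\sqrt p}\right\rfloor.$$

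We may assume σ ≥ 1, since otherwise the theorem is trivial. In particular, k ≥ Φ² ≥ K. Define integers

$$\mu_p=KD,\qquad\mu_{i-1}=\sigma^2\mu_i^2/\tau.$$

Each ratio μ_{i−1}/μ_i is an integer at least 2. Moreover,

$$\mu_0=\sigma^{2^{p+1}-2}(KD)^{2^p}\tau^{-(2^p-1)}\le D(\sigma K^2\sqrt p\,D)^{1/\alpha}\le k/4.$$

An *instance of size μ* consists of N = 1+Poisson(μ) independent uniform points in [0,1), and a uniform rank t in {1,…,N}. The *target* is the t-th smallest point. Each point is independently given to one of p+1 players. Each of the players 2,…,p+1 receives it with probability τ, and player 1 receives it otherwise.

Equivalently, take a Poisson process of intensity μ and add a uniform point as the target. Split [0,1) into B equal blocks. The block containing the target, once rescaled, is then exactly an instance of size μ/B.

Start with an instance of size μ₀. Partition [0,1) into intervals of length μ_i/μ₀, and let Z_i be the one containing the target. Then Z₀ ⊃ … ⊃ Z_p, and Z_i carries an instance of size μ_i.

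**Lemma 5.** Split an instance of size μ = μ_{i−1} into B = μ_{i−1}/μ_i blocks, and let J be the target's block. Fix a player r ≥ 2. Let H be information that determines t, the number of points of player r, and the block counts of all other players. Suppose that, given H, the point set of player r is a uniform independent sample. Put π_b = Pr(J=b | H). Then, for an absolute constant C,

$$\mathbb E\sum_b\pi_b^2\le C/\sigma.$$

*Proof.* The left side is the probability that J is unchanged when we resample the points of player r, keeping their number and t fixed. Write ν = μ/B = μ_i. For every v ≥ 1,

$$\frac{\Pr(1+\mathrm{Poisson}(\mu)=v)}{v}=\frac{\Pr(\mathrm{Poisson}(\mu)=v)}{\mu}.$$

Hence this probability equals μ⁻¹ Σ_b E O_b, where the expectation is now under a plain Poisson process. Here O_b counts the ranks that lie in block b both before and after resampling.

Let N_b and N_b′ be the two counts in block b. Each is Poisson(ν). The quantity O_b is the overlap of two integer intervals with these lengths. Summed over all relative shifts of the intervals, the overlap equals N_bN_b′.

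Fix 1 < b < B. Condition on the original points and on the number M of resampled points outside block b. This fixes N_b and N_b′. The shift is a constant plus a Binomial(M,x_b) variable, where x_b = (b−1)/(B−1). Its largest atom is O(((M+1)x_b(1−x_b))^{−1/2}).

The variable M is Poisson with mean at least τμ/2, so E[1/(M+1)] ≤ 2/(τμ). Also E[(N_bN_b′)²] ≤ E N_b⁴ = O(ν⁴), since ν ≥ 1. Cauchy–Schwarz gives

$$\mathbb EO_b=O\left(\frac{\nu^2}{\sqrt{\tau\mu\,x_b(1-x_b)}}\right).$$

The sum of (x_b(1−x_b))^{−1/2} over 1 < b < B is O(B). Each of the two end blocks has E O_b ≤ ν. The probability is therefore O(ν/√(τμ) + ν/μ) = O(1/σ). ∎

### 5.2 The stream

Suppose N ≤ k. List the points of players 1,…,p+1 in turn, each player's points in random order. Insert k−t small dummy items and n−N−k+t ≥ 0 large dummy items at uniformly random positions. The dummies are distinct and randomly ordered.

Given t and the players' counts, the listed points are independent and uniform. So the stream is in uniformly random order, and the target has rank k. Cut the stream into p+1 segments, with segment j containing the points of player j. The cuts depend only on the counts and the dummy positions.

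There are three bad events.

- **B1:** N > k. By Chebyshev's inequality, this has probability at most 1/k ≤ 1/K.
- **B2:** the target is among the Δ lowest or Δ highest points of Z_p. Its rank in Z_p is uniform, so this has probability at most 2Δ/μ_p ≤ 2/K.
- **B3:** some point of Z_p does not belong to player 1. This has probability at most pτ(μ_p+1) ≤ 2/K.

Outside B1 and B2, every correct output is a point of Z_p. We will prove, in both models,

$$\gamma\le\frac7K+p\sqrt{\frac{2CpS}{\sigma}}.\tag{5}$$

Since 7/K ≤ γ/2, this gives S = Ω(γ²σ/p³), which is Theorem 3.

### 5.3 The comparison model

Fix the algorithm's random choices. On B1, regard its memory as always empty. Let 𝓔_i be the following event:

> For every 1 ≤ h ≤ i and 0 ≤ j ≤ p+1−h, the memory after j segments of pass h contains no point of Z_h.

The event 𝓔₀ is certain. We claim that, for 1 ≤ i ≤ p,

$$\Pr(\mathcal E_{i-1}\setminus\mathcal E_i)\le\sqrt{2CpS/\sigma}.\tag{6}$$

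Put r = p+2−i, and call the points of player r in Z_{i−1} *hidden*. Let H reveal everything except their set of values. In particular, H reveals Z_{i−1}, and the stream positions and relative order of the hidden points. Moving these points within Z_{i−1} does not change which interval is Z_{i−1}. Hence, given H, they form a uniform independent sample of that interval.

Suppose 𝓔_{i−1} holds. In each pass h < i, we have r ≤ p+1−h. So the memory contains no point of Z_{i−1} just before or just after segment r. In pass i, no hidden point is read before segment r. Therefore, until segment r of pass i begins, no hidden point is ever stored together with a non-hidden point of Z_{i−1}.

Every comparison up to that time thus has the same outcome for all choices of the hidden values consistent with H. By induction on the steps of the algorithm, the run is the same for all these choices. It follows that H determines whether 𝓔_{i−1} holds.

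Let T be the set of points of Z_{i−1} held after 0,…,r−1 segments of pass i. On 𝓔_{i−1}, it contains no hidden point and is determined by H. Also |T| ≤ rS ≤ 2pS. Given H, the probability that Z_i meets T is at most

$$\sum_{b\text{ meeting }T}\pi_b\le\Bigl(2pS\sum_b\pi_b^2\Bigr)^{1/2}.$$

Lemma 5 and Jensen's inequality give (6).

On 𝓔_p, the memory contains no point of Z_p after the first segment of the last pass. Outside B3, no such point is read later. The algorithm then fails unless B1 or B2 occurs. Summing (6) proves (5) in the comparison model.

### 5.4 The bit model

Divide [0,1) into Kμ₀ equal *cells*. Replace each point by its cell number, and the small and large dummies by 0 and Kμ₀+1. Break ties with an independent uniform permutation of the stream positions. This gives distinct integers of size at most (Kμ₀+2)n ≤ n³, in uniformly random order. The cell of the item of any given rank is unchanged. So, outside B1 and B2, a correct output identifies a cell containing a point of Z_p.

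For 1 ≤ r ≤ p+1, define a game Γ_r on an instance of size μ_{p+1−r}, with the cells and finer intervals rescaled accordingly.

- The rank t, each player's number of points, and the points of players r+1,…,p+1 are public.
- Players 1,…,r know their own points.
- There are r−1 rounds. In each round, players 1,…,r in turn write S bits on a blackboard.
- A referee sees the public information and the blackboard, and wins by naming a cell containing a point of Z_p.

Public and private randomness are allowed. Let V_r be the supremum of the winning probabilities.

The players of Γ_{p+1} can simulate the streaming algorithm, using public randomness for the dummy positions and the tie-breaking. Therefore

$$\gamma\le3/K+V_{p+1}.\tag{7}$$

In Γ₁ there is no communication, and there are Kμ_p cells. Given the public information, the points of player 1 are uniform. Thus

$$V_1\le\Pr(\mathrm{B3})+\frac{\mu_p+1}{K\mu_p}\le\frac4K.\tag{8}$$

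**Lemma 6.** For r ≥ 2, we have V_r ≤ V_{r−1} + √(CpS/σ).

*Proof.* By averaging, it suffices to consider a deterministic protocol for Γ_r. Split its instance into blocks as in Lemma 5, and use the following notation.

- H is the public information together with the block counts of players 1,…,r−1.
- X is the point set of player r.
- Y_b lists the point sets of players 1,…,r−1 within block b.
- Π consists of the first messages of players 1,…,r−1.

Given H, the Y_b are independent, and X is independent of ((Y_b)_b, Π). The target's block J is determined by (H,X).

For a fixed value of H, let δ_b be the total variation distance between the law of (Y_b,Π) and the product of its marginals. Pinsker's inequality and the independence of the Y_b give

$$\sum_b\delta_b^2\le\sum_b I(Y_b;\Pi)\le I\bigl((Y_b)_b;\Pi\bigr)\le pS,$$

where all mutual informations are conditional on that value of H.

Now modify the law of (H,X,Y_J,Π) by drawing Π from its law given H, independently of (X,Y_J). By Cauchy–Schwarz and Lemma 5, the total variation distance between the true and modified laws is

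$$\mathbb E\sum_b\pi_b\delta_b\le\sqrt{CpS/\sigma}.\tag{9}$$

We use the modified law to play Γ_{r−1}, placing its instance in block J.

The public information of the instance in block J is a function of (H,X). Using public randomness, sample (H,X) conditionally on this function being equal to the given public information. Use the given private points as Y_J. By self-similarity, and because Y_J is uniform given its counts, (H,X,Y_J) has its true law. Next, sample Π publicly from its law given H. This produces exactly the modified law.

It remains to fill in the other blocks. Under the true law, the point sets of players 1,…,r are independent given H. Fixing Π imposes a separate condition on each player's set, so they remain independent given (H,Π). Each player j < r can therefore privately sample their remaining points, conditionally on H, Π and their own points in block J. If this conditional law is undefined, they choose arbitrarily.

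Applied to the true law of (H,X,Y_J,Π), this step would reproduce the true law of the whole input and Π. Applied to the modified law, it gives a law within the distance (9) of the true one.

The players now continue the protocol. Since X is public, everyone can compute the messages of player r. What remains is r−2 rounds among players 1,…,r−1, which is a protocol for Γ_{r−1}. A winning cell for Γ_r lies in block J and also wins Γ_{r−1}. ∎

Combining (7), (8) and p applications of Lemma 6 proves (5) in the bit model. This completes the proof of Theorem 3. ∎
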